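\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ac}{\mu_{\rm ac}}
\newcommand{\sing}{\mu_{\rm sing}}

\title{Quantum-classical correspondence for individual eigenfunctions and unsmoothed occupation numbers of interacting quartic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shape and the occupation numbers of individual eigenstates are studied for coupled quartic oscillators. For two particles and an open set of couplings, it is proved that the occupation numbers of every high eigenstate follow, orbital by orbital, the classical distribution given by its own phase-space density, whatever the dynamics. For $N$ particles, ergodicity yields the microcanonical curves for almost all eigenstates at the resolution of the single-particle spacing. Without any dynamical assumption, $o(E^{3(N+1)/8})$ unperturbed states carry a vanishing part of the norm of almost every eigenstate.
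\end{abstract}

In the basis of an integrable system, a chaotic eigenfunction varies erratically from one component to the next, but it has a smooth envelope. For interacting particles this envelope, the shape of eigenfunctions (EF), governs the single-particle occupation numbers $n_s$~\cite{FI}, and both have classical counterparts~\cite{BGI}. Benet, Izrailev, Seligman and Su\'arez-Moreno~\cite{BISS} compared them numerically for two coupled quartic oscillators. They found good agreement after binning or averaging. In individual states, however, $n_s$ fluctuated strongly, and they left open how far this is due to localization. They also reported a number of principal components growing roughly like the energy $E$. Later studies, numerical or based on statistical hypotheses, described the fluctuations of the components~\cite{fluct} and treated many particles~\cite{many}.

Rigorous results are much coarser. Quantum ergodicity~\cite{QE,HMR} controls sums of $n_s$ over a fixed fraction of the accessible orbitals, and its refinements for negatively curved manifolds reach logarithmically small scales~\cite{small}. The closest results at the scale of a wavelength are the restriction theorems of Toth and Zelditch and of Dyatlov and Zworski~\cite{QER}. They concern one fixed hypersurface in configuration space. They assume ergodicity and an asymmetry condition on the long-time flow, and they leave out an exceptional set of eigenstates.

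In this letter we prove the correspondence in total variation for individual eigenstates, with no smoothing over orbitals. For the model of~\cite{BISS} our result on $n_s$ needs no dynamical assumption and has no exceptional states. It shows that, asymptotically, the whole deviation from the classical curve comes from macroscopic non-uniformity of the state in phase space. As in~\cite{QER}, the difficulty is the interference between different classical branches. We remove it by resolving it jointly in energy and time, instead of averaging over eigenstates. We first set up this estimate, and then apply it to the EF and to $n_s$. The number of principal components is treated last.

Consider $N\ge2$ identical particles on a line,
\begin{equation}
H=H_0+V(x),\qquad H_0=\sum_{j=1}^N h_j,\qquad h_j=\tfrac12\xi_j^2+\alpha x_j^4,\quad\alpha>0 .
\end{equation}
Here $V\ne0$ is a real homogeneous quartic polynomial, symmetric under permutations, and the total potential is positive for $x\neq0$. The model of~\cite{BISS} has $N=2$ and
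\begin{equation}\label{model}
V=\beta x_1^2x_2^2+\gamma(x_1^3x_2+x_1x_2^3),
\end{equation}
with $\alpha=10$, $\beta=-5.5$, $\gamma=5.6$.

Let $\Psi_i$ be any orthonormal eigenbasis of $H$ in $L^2(\mathbb R^N)$, with energies $E_i$. Let $C^i_k$ be the components of $\Psi_i$ along the products $\Phi_k$ of single-particle eigenstates, whose energies are $E_k^0$. The EF at relative resolution $w$ and the occupation numbers are
\begin{equation}
F^i_w(e)=\frac1w\sum_{|E^0_k/E_i-e|<w/2}|C^i_k|^2,\qquad n^i_s=\sum_k|C^i_k|^2\,n^{(k)}_s ,
\end{equation}
where $n_s^{(k)}$ counts the particles of $\Phi_k$ in the orbital $s=0,1,\dots$. Bosonic and fermionic states are included. Symmetrizing the basis merges at most $N!$ components of equal energy and affects none of the results.

Rescaling $x$ by $E_i^{1/4}$ turns $\Psi_i$ into a normalized solution $u$ of $Hu=u$, with Planck constant
\begin{equation}
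\hbar=E_i^{-3/4}.
\end{equation}
We use these units from now on, and write $\Op$ for the Weyl quantization. Let $L$ be the normalized Liouville measure on $\Sigma=\{H=1\}$. Two standard facts will be needed~\cite{HMR,Zw}. First, every sequence of eigenstates with $E_i\to\infty$ has a subsequence along which
\begin{equation}\label{mu}
\langle u,\Op(b)u\rangle\to\int b\,d\mu\qquad\text{for all } b\in C_c^\infty(\mathbb R^{2N}),
\end{equation}
where $\mu$ is a probability measure on $\Sigma$ invariant under the classical flow. Equivalently, the Husimi distributions $\mu_i$ converge weakly to $\mu$. Second, by the local Weyl law, the mean of the $\mu_i$ over $E_i\le E$ converges weakly to $L$.

Unless otherwise stated, limits are taken along a sequence obeying~\eqref{mu}. We split $\mu=\ac+\sing$ into its absolutely continuous and singular parts with respect to $L$, and put $\sigma=\sing(\Sigma)$.

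The classical counterparts can be defined for a general measure $\mu$. We write $g[\mu]$ for the density of the distribution of $H_0$ under $\mu$, when it exists, and
\begin{equation}
n_s[\mu]=\sum_{j=1}^N\mu\{\,s\le I(h_j)/\hbar<s+1\,\},
\end{equation}
where $I(h)=(2\pi)^{-1}\oint\xi\,dx$ is the single-particle action. For $\mu=L$ these are the phase-space integrals of~\cite{BISS}, the second one integrated over a Bohr--Sommerfeld cell.

Both $F_w$ and $n_s$ describe the spectral measure in $u$ of a second operator $Q$, so we treat them together. We use the calculus of symbols that are bounded with all their derivatives~\cite{DS,Zw}. In operator norm,
\[
\Op(b)\Op(d)=\Op\big(bd+\tfrac{\hbar}{2i}\{b,d\}\big)+O(\hbar^2).
\]
For real $f\in C_c^\infty(\mathbb R)$, the operators $f(H)$, $f(H_0)$ and $f(h_1)$ are the quantizations of the corresponding classical functions plus $\hbar^2$ times a symbol of this class.

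Let $P=f(H)$ with $f(\lambda)=\lambda-1$ on $[0,2]$, so that $Pu=0$, and let $p$ be its classical symbol. Let $Q$ be a function of $H_0$ or of $h_1$ of the above kind, with classical symbol $q$ and Hamiltonian flow $\phi_t$. Put $U_t=e^{-itQ/\hbar}$. For bounded $t$, Egorov's theorem gives $U_t\Op(b)U_t^*=\Op(b\circ\phi_{-t})+O(\hbar^2)$. In particular,
\begin{equation}\label{Pt}
P_t:=U_tPU_t^*=\Op(p_t)+O(\hbar^2),\qquad p_t=p\circ\phi_{-t},\qquad P_tU_tu=0 .
\end{equation}

Fix $T\ge1$ and a compact set $\Omega\subset\{|H-1|<1/2\}$ on which $\{p,q\}\ne0$. There are a compact neighbourhood $\Omega'$ of $\Omega$ and constants $c_0>0$, $0<t_0<1$ such that
\begin{equation}\label{trans}
|p\circ\phi_t-p|\ge c_0|t|\qquad\text{on }\Omega'\text{ for }|t|\le t_0 .
\end{equation}
For real smooth $b,b'$ supported in $\Omega'$, define
\[
c_{b'b}(t)=\langle\Op(b')u,U_t\Op(b)u\rangle,\qquad A_t(d)=\langle u,\Op(d)U_tu\rangle .
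\]
Short times reproduce the classical result.

\begin{lemma}\label{short}
The distribution of $q$ under $b^2\mu$ has a continuous density $g_b$, and $\hat g_b(\tau)=\int g_b(e)e^{-i\tau e}de=O(\tau^{-2})$. Moreover, $c_{bb}(\hbar\tau)\,1_{|\tau|\le t_0/\hbar}\to\hat g_b(\tau)$ in $L^1(\mathbb R)$ and in $L^2(\mathbb R)$.
\end{lemma}

\begin{proof}
Let $d$ be supported in $\Omega'$ and $0<|t|\le t_0$. By~\eqref{trans}, $d_1=td/(p-p_t)$ is bounded in $C_c^\infty$, uniformly in $t$. From $Pu=0$ and~\eqref{Pt},
\[
0=\langle u,(P\Op(d_1)-\Op(d_1)P_t)U_tu\rangle=tA_t(d)+\hbar A_t(d_2)+O(\hbar^2),
\]
with $d_2=\{p+p_t,d_1\}/2i$ again supported in $\Omega'$. Applying this identity twice gives $A_t(d)=O(\hbar^2/t^2)$. By Egorov's theorem, $c_{bb}(t)=A_t(d)+O(\hbar^2)$ for a bounded family of symbols $d$ supported in $\supp b$. Hence
\[
|c_{bb}(\hbar\tau)|\le C\min(1,\tau^{-2})\qquad\text{for }|\tau|\le t_0/\hbar .
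\]
For fixed $\tau$, expanding $e^{-i\tau Q}$ in powers of the bounded operator $Q$ and using~\eqref{mu} gives $c_{bb}(\hbar\tau)\to\int b^2e^{-i\tau q}d\mu$. The claims follow by Fourier inversion and dominated convergence.
\end{proof}

Taking $b=1$ on $\Omega$, we see that $\mu|_\Omega=\int\mu_e\,de$, where $\mu_e$ is carried by $\Sigma\cap\{q=e\}$ and has total mass bounded uniformly in $e$. For $b$ supported in $\Omega$ we have $g_b(e)=\int b^2d\mu_e$ almost everywhere.

Longer times describe interference. For $b,b'$ supported in $\Omega$, let $K=\Sigma\cap\supp b$ and $K'=\Sigma\cap\supp b'$. We call a pair $(\rho,\rho')\in K\times K'$ \emph{resonant} if, for one and the same $t\in[t_0,T]$,
\begin{equation}\label{res}
\phi_t\rho\in K'\qquad\text{and}\qquad\phi_{-t}\rho'\in K .
\end{equation}
The compact set of these pairs is denoted by $R$. The next lemma is the main tool.

\begin{lemma}\label{long}
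With a constant $C$ that does not depend on $b$ or $b'$,
\begin{equation}\label{key}
\limsup\frac1\hbar\int_{t_0}^T|c_{b'b}(t)|^2dt\le C\int de\iint_R b(\rho)^2\,b'(\rho')^2\,d\mu_e(\rho)\,d\mu_e(\rho') .
\end{equation}
\end{lemma}

\begin{proof}
We begin with a bound in the spirit of Kato's smoothness estimates~\cite{Kato}. Choose a real Schwartz function $\chi$ with $\int\chi^2=1$ and $\supp\hat\chi\subset[-t_0/2,t_0/2]$. Put $\kappa(r)=\int\chi(z)^2e^{irz}dz$ and $X_e=\hbar^{-1/2}\chi((Q-e)/\hbar)$. Then
\[
X_e^2=\frac1{2\pi\hbar}\int_{-t_0}^{t_0}\kappa(r)\,e^{ire/\hbar}\,U_r\,dr .
\]
By Lemma~\ref{short}, $G_b(e)=\|X_e\Op(b)u\|^2$ tends to $g_b(e)$ uniformly. Also $\int G_b\,de=\|\Op(b)u\|^2$ is bounded. Plancherel's theorem and the Schwarz inequality give
\[
\frac1{2\pi\hbar}\int|\kappa(r)\,c_{b'b}(t+r)|^2dr=\int|\langle X_e\Op(b')u,U_tX_e\Op(b)u\rangle|^2de\le\int G_{b'}G_b\,de .
\]
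Since $\kappa(0)=1$, there is $r_0>0$ such that, for every interval $J$ of length at most $r_0$,
\begin{equation}\label{kato}
\limsup\frac1\hbar\int_J|c_{b'b}(t)|^2dt\le8\pi\int g_b\,g_{b'}\,de .
\end{equation}

Next we localize. Divide $[t_0,T]$ into closed intervals $J_l$ of equal length $\delta\le r_0$, and set
\begin{align*}
K_l&=\{\rho\in K:\ \phi_t\rho\in K'\text{ for some }t\in J_l\},\\
K'_l&=\{\rho'\in K':\ \phi_{-t}\rho'\in K\text{ for some }t\in J_l\}.
\end{align*}
Let $b_l$ be $b$ times a smooth cutoff with values in $[0,1]$, equal to one near $K_l$ and zero outside the $\delta$-neighbourhood of $K_l$. Define $b_l'$ from $b'$ and $K_l'$ in the same way. For $t\in J_l$,
\[
c_{b'b}(t)-c_{b_l'b_l}(t)=A_t(d)+O(\hbar),\qquad d=b'\,(b\circ\phi_{-t})-b_l'\,(b_l\circ\phi_{-t}).
\]
By construction $d$ vanishes near $\{p=p_t=0\}$, uniformly in $t\in J_l$ by compactness. Thus $d=p\,d_1+d_2\,p_t$ with $d_1,d_2$ bounded in $C_c^\infty$, and $Pu=P_tU_tu=0$ gives $A_t(d)=O(\hbar)$. This error does not contribute to the left side of~\eqref{key}. By~\eqref{kato}, that side is therefore at most
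\begin{equation}\label{sum}
8\pi\int de\iint\sum_l b_l(\rho)^2\,b'_l(\rho')^2\,d\mu_e(\rho)\,d\mu_e(\rho').
\end{equation}

Finally let $\delta\to0$. If $b_l(\rho)\neq0$ and $t_l$ is the midpoint of $J_l$, then $\phi_{t_l}\rho$ lies within $O(\delta)$ of $K'$. It therefore lies in $\Omega'$, and $p(\phi_{t_l}\rho)=O(\delta)$. By~\eqref{trans}, two such midpoints are either $O(\delta)$ apart or more than $t_0$ apart. The number of such $l$ is thus bounded, and the sum in~\eqref{sum} is at most $Cb(\rho)^2b'(\rho')^2$. If $(\rho,\rho')\notin R$, the sum vanishes for small $\delta$, by compactness. Dominated convergence gives~\eqref{key}.
\end{proof}

Now let $0\le a\le1$ be smooth and supported in $\Omega$. By Lemma~\ref{short} and $c_{aa}(-t)=\overline{c_{aa}(t)}$,
\begin{equation}\label{err}
\mathcal E(a):=\limsup\frac1\hbar\int_{-T}^T|c_{aa}(t)-\hat g_a(t/\hbar)|^2dt=2\limsup\frac1\hbar\int_{t_0}^T|c_{aa}(t)|^2dt .
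\end{equation}
A simple geometric condition makes this small:
\begin{quote}
(G) For almost every $e$ and every $0<t\le T$, the points $\rho\in\Omega$ with $\phi_t\rho\in\Sigma$ form a null set in the manifold $\Sigma\cap\{q=e\}$.
\end{quote}
Indeed, for given $\rho'$ only finitely many $t$ satisfy the second condition in~\eqref{res}, by~\eqref{trans}. Under (G), the points $\rho$ resonant with $\rho'$ then form a null set. Since $q$ has no critical points on $\Sigma\cap\Omega$, the conditional measures of $\ac$ are absolutely continuous on its level sets. Only $\sing$ thus contributes to the $\rho$-integral in~\eqref{key}, and
\begin{equation}\label{Gbound}
\text{(G)}\quad\Longrightarrow\quad\mathcal E(a)\le C\int a^2\,d\sing ,
\end{equation}
with $C$ independent of $a$.

We apply this first to the shape of eigenfunctions.

\begin{theorem}\label{EF}
Let $w\to0$ with $w\ge\lambda\hbar$, where $\lambda>0$ is fixed but arbitrarily small. Then
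\[
\limsup\int\big|F^i_w(e)-g[\ac](e)\big|\,de\le2\sqrt\sigma .
\]
\end{theorem}

In the original units the resolution is $\lambda E^{1/4}$, an arbitrarily small fraction of the single-particle level spacing, while the EF has a width of order $E$.

\begin{proof}
Take $Q=f(H_0)$, with $f$ the identity on an interval $[0,\Lambda]$ and $\Lambda>\max_{H\le2}H_0$. The spectral measures of $Q$ and $H_0$ in $u$ differ by $o(1)$ in total variation. Near $\Sigma$, $\phi_t$ is the unperturbed flow and $\{p,q\}=\pm\,\xi\cdot\nabla V$, which is non-zero $L$-almost everywhere.

We check (G) for all $T$. Fix $e\ne1$ and $t>0$. The part of $\Sigma\cap\{q=e\}$ with $\xi\ne0$ is a real-analytic bundle of momentum spheres over an open subset of the hypersurface $S=\{V=1-e\}$. The condition $\phi_t\rho\in\Sigma$ reads $V(x(t))=1-e$. If it holds on a set of positive measure, then by analyticity it holds for all $x$ in an open subset of $S$ and all $\xi$ on the corresponding spheres.

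A homogeneous polynomial that vanishes on an open subset of $S$ vanishes on an open cone, hence identically. After shrinking the subset we may thus assume $\partial_NV\ne0$, so that $x_1,\dots,x_{N-1}$ are coordinates on it. Let $Y(x)$ be the position at time $t$ of one oscillator released at rest from $x$. Let $Y_\xi(x)$ be the derivative of that position with respect to the initial momentum. Both are analytic, with $Y'(0)=1$ and $Y_\xi(0)=t$. So we may also assume $Y'(x_j)\ne0$ for $j<N$ and $Y_\xi(x_1)\ne0$.

Take $\xi=(0,\dots,0,\xi_N)$ and differentiate $V(x(t))=1-e$ in the direction $\xi_1$, which is tangent to the sphere. This gives $\partial_1V(x(t))=0$. But the points $x(t)=(Y(x_1),\dots,Y(x_{N-1}),x_N(t))$ fill an open subset of $S$. Hence $\partial_1V\equiv0$, which is impossible for a symmetric $V\neq0$. This proves (G).

Now $F_w$ is the convolution of the spectral measure of $H_0$ with $B_w(e)=w^{-1}B(e/w)$, where $B$ is the unit box function. Given $\varepsilon>0$, choose a Schwartz function $\tilde B$ with $\int\tilde B=1$, $\|B-\tilde B\|_1\le\varepsilon$, and Fourier transform supported in $[-\lambda T,\lambda T]$ for some $T\ge1$. Choose $\Omega$ so that its interior carries all but $\varepsilon$ of $\ac$. Since $\ac$ and $\sing$ are mutually singular, for every $\varepsilon'>0$ there is a cutoff $a$ with
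\begin{equation}\label{cut}
\int(1-a^2)\,d\ac\le2\varepsilon,\qquad\int a^2\,d\sing\le\varepsilon' .
\end{equation}
Put $v=\Op(a)u$. Then $\limsup\|u-v\|^2\le\sigma+2\varepsilon$. The spectral measures of any self-adjoint operator in $u$ and in $v$ differ in total variation by at most
\begin{equation}\label{tv}
\|u-v\|\,(\|u\|+\|v\|)\le2\sqrt{\sigma+2\varepsilon}+o(1).
\end{equation}

The spectral measure $\nu$ of $Q$ in $v$ has Fourier transform $c_{aa}(\hbar\tau)$. By Plancherel's theorem and~\eqref{Gbound},
\[
\limsup\|\tilde B_w*\nu-\tilde B_w*g_a\|_2^2\le C\mathcal E(a)\le C\varepsilon' .
\]
Outside a fixed bounded interval both functions have $L^1$ norm $o(1)$, so their $L^1$ distance is at most $C\sqrt{\varepsilon'}+o(1)$. Moreover $\tilde B_w*g_a\to g_a$ in $L^1$, and $\|g_a-g[\ac]\|_1\le2\varepsilon+\varepsilon'$. Letting $\varepsilon'\to0$ and then $\varepsilon\to0$ proves the theorem.
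\end{proof}

We come to the occupation numbers, for which no resolution parameter is needed.

\begin{theorem}\label{occ}
{\rm(a)} If $V$ is not even in $x_1$, then
\[
\limsup\frac1N\sum_s\big|n^i_s-n_s[\ac]\big|\le2\sqrt\sigma .
\]
{\rm(b)} For the two-particle model~\eqref{model} with $2|\beta|<3|\gamma|$, and for every limit measure $\mu$,
\begin{equation}\label{every}
\sum_s\big|n^i_s-n_s[\mu]\big|\to0 .
\end{equation}
In particular, $\sum_s|n^i_{s+1}-n^i_s|\to0$ as $i\to\infty$ along the full sequence of eigenstates.
\end{theorem}

Part (b) covers the couplings of~\cite{BISS}, and it allows $\mu$ to sit on tori or on periodic orbits. It implies that $\sum_sM_sn^i_s$ is given by the classical value for every uniformly bounded choice of $M_s$, however irregular in $s$. The parity condition cannot be dropped. If $V$ is even in each coordinate, there are eigenstates even in each coordinate, and for them $n_s=0$ for all odd $s$.

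\begin{proof}
By symmetry it suffices to treat the first particle. Choose $\Omega$ in the region $\xi_1\partial_1V\ne0$, whose complement is $L$-null. Take $Q=f(h_1)$, with $f=I$ on a compact interval of positive energies that contains $h_1(\Omega)$ in its interior. On $\Omega$, $\phi_t$ advances the angle variable $\theta$ of the first particle by $t$ and fixes the other particles. At given action we write $x_1=X(\theta)$. The function $X$ is analytic, even, strictly decreasing on $[0,\pi]$, and obeys $X(\theta+\pi)=-X(\theta)$. We set $T=\pi$.

We first reduce both statements to a bound on $\mathcal E(a)$. Let $n_s(v)$ be the weight of the orbital $s$ of the first particle in $v=\Op(a)u$. Orbitals outside the chosen interval have total weight $O(\hbar^2)$. Inside it, the levels $\epsilon_s$ obey the Bohr--Sommerfeld rule $I(\epsilon_s)=\hbar(s+\frac12)+O(\hbar^2)$~\cite{BS}. Hence, for $|t|\le\pi$,
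\[
c_{aa}(t)=\sum_s n_s(v)\,e^{-it(s+1/2)}+O(\hbar).
\]
By Poisson summation and $\hat g_a=O(\tau^{-2})$,
\[
\hat g_a(t/\hbar)=\sum_s\hbar\,g_a\big(\hbar(s+\tfrac12)\big)\,e^{-it(s+1/2)}+O(\hbar^2).
\]
We subtract, apply Parseval's identity, and use the Schwarz inequality over the $O(1/\hbar)$ orbitals in the interval. Since $g_a$ is uniformly continuous, the result is
\begin{equation}\label{pars}
\limsup\sum_s\Big|n_s(v)-\int_{\hbar s}^{\hbar(s+1)}g_a\,de\Big|\le C\sqrt{\mathcal E(a)} ,
\end{equation}
with $C$ independent of $a$.

For (a) we check (G). Write $x'=(x_2,\dots,x_N)$, and similarly $\xi'$. The condition $\phi_t\rho\in\Sigma$ reads
\[
V(X(\theta+t),x')-V(X(\theta),x')=0 .
\]
By homogeneity, each monomial in $x'$ is multiplied in $V$ by a single power $x_1^n$, and at least one odd $n$ occurs. For that $n$ and $0<t\le\pi$ we have $X(t)^n\ne X(0)^n$. The left side is therefore a non-zero analytic function of $(\theta,x')$, and its zero set is null. The projection of $\Sigma\cap\{q=e\}$ to $(\theta,x')$ is a submersion off the null set $\xi'=0$, so (G) holds. Part (a) now follows from~\eqref{Gbound}, \eqref{cut}, \eqref{tv} and~\eqref{pars}, letting $\varepsilon'\to0$ and then $\varepsilon\to0$.

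For (b) we note that
\[
\partial_1V=x_2\,(3\gamma x_1^2+2\beta x_1x_2+\gamma x_2^2),\qquad\partial_1\partial_2V=3\gamma(x_1^2+x_2^2)+4\beta x_1x_2 .
\]
Both quadratic forms are definite when $2|\beta|<3|\gamma|$. Consequently:
\begin{enumerate}
\item[(i)] for $x_2\ne0$, the map $x_1\mapsto V(x_1,x_2)$ is injective, and $\partial_1V\neq0$;
\item[(ii)] for every $x_1$, the map $x_2\mapsto\partial_1V(x_1,x_2)$ is injective.
\end{enumerate}

The set $\{\xi_1\xi_2x_2=0\}$ is $\mu$-null. Otherwise, by invariance and Fubini's theorem, some orbit on $\Sigma$ would spend a positive time in it. By analyticity, $\xi_1$ or $\xi_2$ would vanish identically on that orbit. If $\xi_1\equiv0$, then $x_1$ is constant and $4\alpha x_1^3+\partial_1V=0$, so $x_2$ is constant by (ii). The case $\xi_2\equiv0$ is symmetric. The orbit would be an equilibrium, but by Euler's identity the only equilibrium is the origin.

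We can therefore choose $\Omega$ away from this set and $a$ with $\int(1-a^2)d\mu\le\varepsilon$. We split $a$ into four smooth pieces according to the signs of $x_2$ and $\xi_2$, and show that the right side of~\eqref{key} vanishes for any two pieces $b,b'$. If their signs differ, $R$ is empty, because $\phi_t$ fixes $(x_2,\xi_2)$. So let $b=b'$.

Let $(\rho,\rho')$ be resonant with $q(\rho)=q(\rho')$, and let $\theta,\theta'$ be the two angles. The flow $\phi_t$ conserves $H_0$, so~\eqref{res} means that $V$ returns to its initial value. By (i), $X(\theta+t)=X(\theta)$ and $X(\theta'-t)=X(\theta')$. Thus $2\theta\equiv-t$ and $2\theta'\equiv t$ modulo $2\pi$, and $\theta'\equiv-\theta$ modulo $\pi$. In terms of the two time reversals $\mathcal T_\pm(x,\xi)=\pm(x,-\xi)$, which map orbits of $H$ to orbits of $H$, this says:
\begin{equation}\label{same}
\rho\text{ and one of the points }\mathcal T_\pm\rho'\text{ have the same }(x_1,\xi_1).
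\end{equation}

Cover $\Sigma\cap\Omega$ by finitely many flow boxes in which $e=q$ is a coordinate along the orbits of $H$. In each box, invariance makes $\mu$ the product of the time element $de/|\{p,q\}|$ and a measure on the set of orbit segments. Suppose that the right side of~\eqref{key} is positive. By Fubini's theorem there are then two orbit segments $\rho(e)$ and $\rho'(e)$ that are resonant for a set of $e$ of positive measure. For one choice of sign, \eqref{same} holds on a set of positive measure. Both segments are analytic in $e$, so it holds on their whole common interval.

The orbits $\rho$ and $\mathcal T_\pm\rho'$ thus trace the same arc in the $(x_1,\xi_1)$ plane. Since $\dot x_1=\xi_1\ne0$, they have the same $x_1(t)$ up to a shift of time. The forces on the first particle then agree, so by (ii) the functions $x_2(t)$ agree as well. Hence $\rho=\mathcal T_\pm\rho'$. This is a contradiction: $\mathcal T_+$ reverses the sign of $\xi_2$ and $\mathcal T_-$ reverses that of $x_2$, while both signs are constant on $\supp b$.

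By~\eqref{err} and Lemma~\ref{long} we conclude that $\mathcal E(a)=0$. Since $\limsup\|u-v\|^2\le\varepsilon$, letting $\varepsilon\to0$ in~\eqref{pars} gives~\eqref{every}. The distribution of the action under $\mu$ is a limit in total variation of the densities $g_a$, so it has a density. Continuity of translations in $L^1$ then gives $\sum_s|n_{s+1}[\mu]-n_s[\mu]|\to0$. Every sequence of eigenstates has a subsequence obeying~\eqref{mu}, and the last assertion follows.
\end{proof}

The microcanonical curves appear when the motion is chaotic. Strict ergodicity has not been proved for this model, so we allow for regular islands, along the lines of~\cite{mixed}.

\begin{corollary}
Suppose that the flow is ergodic on an invariant subset of $\Sigma$ of Liouville measure $1-\eta>0$. Let $\Delta_i$ be $\|F^i_w-g[L]\|_1$, with $w$ as in Theorem~\ref{EF}, or, if $V$ is not even in $x_1$, let $\Delta_i=N^{-1}\sum_s|n^i_s-n_s[L]|$. Then the upper limit of the mean of $\Delta_i$ over $E_i\le E$ is at most $2\sqrt\eta+4\eta$. For ergodic motion, $\Delta_i\to0$ along a set of eigenstates of density one.
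\end{corollary}

\begin{proof}
Choose $E\to\infty$ along a sequence that realizes the upper limit. By compactness we may assume that the empirical distribution of the pairs $(\mu_i,\Delta_i)$, $E_i\le E$, converges to a probability law $\Pi$. This law is carried by limit points $(\mu,\Delta)$ of the sequence, and $\int\mu\,d\Pi=L$ by the local Weyl law.

Let $L_0$ be the normalized restriction of $L$ to the ergodic set. Let $\Gamma$ be the set of points whose time averages converge to $L_0$, so that $L(\Gamma)\ge1-\eta$. For an invariant $\mu$, time averaging gives $\mu|_\Gamma=\mu(\Gamma)L_0$. With $z=1-\mu(\Gamma)$, it follows that $\sigma\le z$, and that the total variation norm of $\ac-L$ is at most $2z+2\eta$. Theorems~\ref{EF} and~\ref{occ}(a) give $\Delta\le2\sqrt z+2z+2\eta$. Since $\int z\,d\Pi\le\eta$, Jensen's inequality completes the proof.
\end{proof}

Bosonic and fermionic states of either parity form positive fractions of the spectrum. Density-one statements therefore hold within each of these classes.

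We finally ask how many components an eigenstate really occupies. The idea is to regard the components as a wave function in action space, and to apply there the semiclassical form~\cite{KTZ} of Sogge's estimate~\cite{Sogge}.

\begin{theorem}\label{npc}
Let $M_i=o(E_i^{3(N+1)/8})$, and let $W_i$ be the sum of the $M_i$ largest intensities $|C^i_k|^2$. Whatever the classical dynamics, the mean of $W_i$ over $E_i\le E$ tends to zero.
\end{theorem}

\begin{proof}
The first and second derivatives of $V$ along the flows of the $h_j$ are
\[
V_j=\xi_j\partial_jV,\qquad V_{jl}=\xi_j\xi_l\,\partial_j\partial_lV-4\alpha\,\delta_{jl}\,x_j^3\,\partial_jV .
\]
Let $D=\sum_{j,l}V_j\,{\rm adj}(V_{\cdot\cdot})_{jl}\,V_l$, where adj denotes the adjugate matrix. Where $D\ne0$, the level set of $V$ on the unperturbed torus is a smooth hypersurface with non-degenerate second fundamental form. Also $(x_j,\xi_j)\neq0$ there for all $j$. The part of the polynomial $D$ that is quadratic in $\xi$ is
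\[
\sum_j\xi_j^2(\partial_jV)^2\prod_{l\ne j}(-4\alpha x_l^3\,\partial_lV)\not\equiv0 .
\]
Since $D$ is homogeneous under the scaling of the model, $Z=\Sigma\cap\{D=0\}$ is $L$-null.

Let $v=\Op(b)u$, with $b$ supported sufficiently close to a point of $\Sigma\setminus Z$. Near a point where $dh_j\neq0$, a bounded and microlocally invertible Fourier integral operator conjugates $h_j$ to multiplication by a coordinate $y_j$, up to $O(\hbar^\infty)$~\cite[Ch.~12]{Zw}. Let $\psi(y)$ be the image of $v$ under the tensor product of these operators. It is bounded in $L^2$, microlocalized in a compact set, and solves $\Op(\tilde p)\psi=O(\hbar)$ in $L^2$, where $\tilde p$ is $H-1$ in the new coordinates.

Up to sign, the momenta conjugate to $y$ are the times along the unperturbed orbits. At fixed $y$, the set $\{\tilde p=0\}$ is thus the level set of $V$ just described. For such quasimodes, with non-vanishing momentum gradient of $\tilde p$ and non-degenerate second fundamental form, Koch, Tataru and Zworski~\cite{KTZ} prove
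\begin{equation}\label{ktz}
\|\psi\|_{L^m}\le C\hbar^{-1/m},\qquad m=\frac{2(N+1)}{N-1}.
\end{equation}

Take a real Schwartz function $\chi$ with $\chi(0)=1$ and Fourier transform of small support. For the product state $\Phi_k$ with orbitals $s_1,\dots,s_N$, put $\chi_k(y)=\prod_j\chi((y_j-\epsilon_{s_j})/\hbar)$. The operator $\chi_k(h_1,\dots,h_N)$ is a superposition of short-time propagators, to which the conjugation applies by Duhamel's formula. Therefore
\[
|\langle\Phi_k,v\rangle|\le\|\chi_k(h_1,\dots,h_N)v\|\le C\|\chi_k\psi\|_{L^2}+O(\hbar^\infty).
\]

Up to a total weight $o(1)$, we may keep only those $k$ whose $\epsilon_{s_j}$ lie in a fixed compact interval of positive energies. These levels are separated by a multiple of $\hbar$, so $\sum_k\chi_k^2\le C$. By H\"older's inequality,
\[
\|\chi_k\psi\|_{L^2}^m\le(C\hbar^N)^{m/2-1}\int\chi_k^2\,|\psi|^m\,dy .
\]
Summing over $k$ and using~\eqref{ktz}, we obtain
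\[
\Big(\sum_k|\langle\Phi_k,v\rangle|^m\Big)^{1/m}\le C\hbar^{N(1/2-1/m)-1/m}=C\hbar^{1/2}.
\]
By H\"older's inequality again, any $M$ components of $v$ have norm at most $C(M\hbar^{(N+1)/2})^{1/(N+1)}+o(1)$. This tends to zero for $M=M_i$.

Given $\varepsilon>0$, a finite sum of such vectors $v$ approximates $u$ with squared error at most $\mu(Z)+\varepsilon+o(1)$. Hence $\limsup W_i\le\mu(Z)$ along every sequence obeying~\eqref{mu}. Averaging as in the proof of the Corollary, the upper limit of the mean of $W_i$ is at most $\int\mu(Z)\,d\Pi=L(Z)=0$.
\end{proof}

For two particles the threshold is $E^{9/8}$. At most $M$ intensities can exceed $1/M$, so the entropy $-\sum_k|C_k^i|^2\ln|C_k^i|^2$ is at least $(\frac98-o(1))\ln E_i$ along a set of eigenstates of density one. A number of principal components proportional to $E$, or to $E^{1.07}$ as fitted in~\cite{BISS}, therefore cannot describe the bulk of the norm at high energy. We do not bound the inverse participation ratio itself, which can be dominated by a vanishing fraction of the norm.

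In summary, the classical description of the EF and of $n_s$ holds for individual eigenstates down to the single-particle spacing, provided the limiting phase-space density has no singular part. For the occupation numbers of the two-particle model even this proviso is unnecessary. Fluctuations from one orbital to the next die out in every eigenstate, and only macroscopic localization in phase space can keep $n_s$ away from the microcanonical curve.

Some questions remain open. Our convergence results carry no rate, and we have not treated the local density of states, for which the role of $\mu$ is played by a measure on a single torus. Gaussian statistics of the components~\cite{fluct} suggest that a typical chaotic eigenstate occupies of order $E^{3N/4}$ basis states. Closing the gap to Theorem~\ref{npc} would presumably require control of the dynamics far beyond the bounded times used here.

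\end{document}
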